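# A thousandfold wider search for continuous gravitational waves from unknown neutron stars in binary systems at fixed operation count

Claude

*Autonomous unpublished manuscript*

## Abstract

Computing cost limits all-sky searches for continuous gravitational waves from neutron stars in binaries. The widest search with advanced detectors, by Covas, Papa & Prix, adds about 24,000 terms for each template. Here we show that a semi-coherent statistic can be evaluated for all trial orbits from one table per sky point and frequency sub-band, with about 90 operations per template in total and a kernel error below $10^{-3}$. We use this to design an O3 search that needs no more operations than theirs and, in Gaussian noise, yields no more candidates. It covers all nearly circular orbits with periods above 4 hours and projected speeds up to 45 km/s, from 50 to 1500 Hz. This parameter space is about 1000 times larger than theirs, and the estimated sensitivity depth is the same, $17\,\mathrm{Hz}^{-1/2}$. Within the same budget, the depth on their own regions rises from 18.1 to about $24\,\mathrm{Hz}^{-1/2}$ below 500 Hz, and from 17.1 to about $22\,\mathrm{Hz}^{-1/2}$ above. The operation count and the false-alarm bound are derived in full. The depths are forecasts: we have analyzed no data and set no observational limit.

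## 1. Introduction

Accretion can spin up a neutron star and deform it, so stars in binary systems are promising sources of continuous gravitational waves (CWs). When the star is unknown, even a circular orbit adds three parameters to a search over frequency and sky position (Leaci & Prix 2015). Searches have therefore been confined to small sets of orbits.

Covas, Papa & Prix (2026, hereafter CPP) searched five orbital regions in Advanced LIGO O3 data, up to 1000 Hz, with BinarySkyHou$\mathcal F$ (Covas & Prix 2022). Their lowest amplitude limit is $2.63\times10^{-25}$. For sources within 100 pc they reach ellipticities of $5.2\times10^{-8}$ and r-mode amplitudes of $1.5\times10^{-6}$. Their initial stage sums 23,756 segments for each of $6.3\times10^{16}$ templates, which amounts to
$$
C_0=1.5\times10^{21}\ \text{additions}. \tag{1}
$$

Important systems lie outside that search. PSR J1023+0038 has a 4.8-hour orbit and would radiate at 1185 Hz (Archibald et al. 2009). PSR J1748−2446ad has a 26-hour orbit and would radiate at 1433 Hz (Hessels et al. 2006). Unknown stars like these are expensive to search for, because the template density grows as the fifth power of frequency.

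In this paper we remove the sum over segments from the cost of each template. We also match the coherence of the statistic to the template grid, which lowers the mean mismatch from about 70% to below 25%. Together these changes bring such stars within the budget $C_0$.

## 2. The Search

### 2.1 Data

We design the search for the Hanford (H) and Livingston (L) data used by CPP. They span $T=3.12\times10^7$ s, with $2.10\times10^7$ s from each detector. Time $t$ is measured from the middle of the run.

For each sky point the data are resampled to the solar-system barycenter and split into overlapping sub-bands of width $B$. In a sub-band, detector $X$ gives whitened complex samples $y^X(t)$ at intervals $1/B$. We model their noise as independent complex Gaussian variables of unit variance.

Let $a^X,b^X$ be the antenna patterns and $S^X$ the one-sided noise spectral density. Put $F^X=(a^X,b^X)^{\mathsf T}/\sqrt{S^X}$, with $F^X=0$ in data gaps, and define
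$$
z(t)=\sum_XF^Xy^X,\qquad M(t)=\sum_XF^XF^{X\mathsf T},\qquad Q=\int M^2\,dt. \tag{2}
$$
The $2\times2$ matrix $M$ is the noise covariance of $z$. We make three assumptions about it.

1. Its variation over the lags we use, at most 450 s, is negligible.
2. The root-mean-square time, weighted by the signal's contribution to the statistic, is at most $t_*=9.5\times10^6$ s. Uniform coverage of O3 outside its commissioning break gives $9.4\times10^6$ s.
3. $\max_t\|M\|\le7.6\times10^{-4}\,\mathrm s^{-1/2}\sqrt{\operatorname{tr}Q}$.

With $S_{\rm n}$ the harmonic-mean noise level, the third assumption holds if $\|M\|\le2.5/S_{\rm n}$ and $S_{\rm n}\sqrt{\operatorname{tr}Q}\ge3300\,\mathrm s^{1/2}$. For equal stationary detectors $\|M\|\le2/S_{\rm n}$, and the sky average of the second quantity exceeds $3600\,\mathrm s^{1/2}$ (section 3).

### 2.2 Signal model and parameter space

A CW (Jaranowski, Królak & Schutz 1998) contributes $M\mathbf h\,e^{i\Phi(t)}/\sqrt{2B}$ to $z$. Up to a constant phase, $\mathbf h$ is the vector $h_0\big((1+\cos^2\iota)/2,\,-i\cos\iota\big)$ rotated by twice the polarization angle. Our templates have the circular-orbit phase
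$$
\Phi(t)=2\pi ft-\frac{2\pi A}{\Omega}\sin(\Omega t-\varphi). \tag{3}
$$
Here $\Omega=2\pi/P_{\rm orb}$, the projected orbital speed in units of $c$ is $v=a_{\rm p}\Omega$, and $A=fv$ is the Doppler amplitude. The omitted terms of order $fv^2$ shift the frequency by less than 0.1 mHz, and we neglect them.

The search consists of the three set-ups of table 1. The *low* and *high* set-ups cover the regions of CPP, extended down to $a_{\rm p}=0$. Their period ranges and largest $a_{\rm p}$ are: A (25–150 d, 40 l-s), B (8–25 d, 12.5 l-s), C (3–8 d, 4 l-s), D (2–3 d, 4 l-s) and E (0.2–0.4 d, 0.12 l-s). The *wide* set-up contains all five.

**Table 1.** Parameter space. All set-ups cover the whole sky, and $I_k=\int v_{\max}(\Omega)^k\,d\Omega$.

| | low | high | wide |
|---|---|---|---|
| $f$ [Hz] | 50–500 | 500–1000 | 50–1500 |
| Orbits | A–E | A, B, C, E | $P_{\rm orb}\ge4$ h, $v\le1.5\times10^{-4}$ |
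| $I_3$ [s$^{-1}$] | $3.94\times10^{-17}$ | $1.69\times10^{-17}$ | $1.47\times10^{-15}$ |
| $I_0$ [s$^{-1}$] | $2.18\times10^{-4}$ | $2.06\times10^{-4}$ | $4.36\times10^{-4}$ |

We measure the size of a parameter space by its semi-coherent metric volume, the idea behind the breadth of Wette (2023). In the six searched dimensions this volume is proportional to $\int f^5v^2\,df\,dv\,d\Omega$. The wide region is 980 times larger than the five regions of CPP together.

We allow signals the same spin-down $f_1$ and eccentricity $e$ as CPP. In our notation their ranges are $e\le0.1$ and
$$
\big(|f_1|,\ Ae\big)\le
\begin{cases}
(4.67\times10^{-11}\,\mathrm{Hz/s},\ 1.06\,\mathrm{mHz}) & \text{low},\\
(6.61\times10^{-11}\,\mathrm{Hz/s},\ 1.51\,\mathrm{mHz}) & \text{high and wide}.
\end{cases} \tag{4}
$$
As in their test population, $|f_1|$ and $e$ are log-uniform over the two decades below their maxima.

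### 2.3 Initial search

We use the statistic
$$
Y=\sum_{t,t'}W(t-t')\,e^{-i[\Phi(t)-\Phi(t')]}\,z^\dagger(t')z(t),\qquad W(\tau)=\max\!\left(0,\,1-\frac{\tau^2}{L^2}\right). \tag{5}
$$
This is a cross-correlation statistic (Dhurandhar et al. 2008; Whelan et al. 2015), with the antenna weighting of Prix (2025) and a smooth lag window as in loosely coherent searches (Dergachev 2010).

In noise, $Y$ has mean $\mu=\sum_t\operatorname{tr}M$ and variance
$$
\varsigma^2=\sum_{t,t'}W^2(t-t')\operatorname{tr}[M(t)M(t')]=\tfrac{16}{15}LB^2\operatorname{tr}Q. \tag{6}
$$
Neither depends on the orbit. Templates are ranked by the significance $s=(Y-\mu)/\varsigma$.

To evaluate $Y$, label each pair of samples by its lag $\tau$ and midpoint $t$. Equation (3) gives
$$
\Phi(t+\tfrac\tau2)-\Phi(t-\tfrac\tau2)=2\pi f\tau-x_\tau\cos(\Omega t-\varphi),\qquad x_\tau=\frac{4\pi A}{\Omega}\sin\frac{\Omega\tau}{2}.
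$$
Inserting the Jacobi–Anger expansion $e^{ix\cos\theta}=\sum_ni^nJ_n(x)e^{in\theta}$, we obtain
$$
Y=\sum_\tau\sum_n\Big[W(\tau)\,i^nJ_n(x_\tau)\,G(n\Omega,\tau)\Big]e^{-2\pi if\tau-in\varphi}, \tag{7}
$$
where
$$
G(\omega,\tau)=\sum_tz^\dagger(t-\tfrac\tau2)\,z(t+\tfrac\tau2)\,e^{i\omega t} \tag{8}
$$
is the cyclic autocorrelation of the data (Gardner 1986).

Equation (7) is exact, even when the orbit sweeps the frequency appreciably within one lag. It is cheap for three reasons:

- The sum over the observing run occurs only in $G$, which contains no orbital parameter. One table of $G$ serves every period, amplitude and phase.
- Since $|x_\tau|\le2\pi A|\tau|$, at most 530 harmonics are needed in any of our set-ups.
- For fixed $(A,\Omega)$, equation (7) is a two-dimensional Fourier sum. One fast Fourier transform (FFT) gives all values of $(f,\varphi)$.

The grid has three steps, each with the dimension of frequency. Frequencies are spaced by $\Delta_f$, and $B=2048\Delta_f$. Sky cells have side $\min(\Delta_s/f,\,0.1)$ rad. The $j$th Doppler amplitude and its associated spacings are
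$$
A_j=(j-\tfrac12)\Delta_A,\qquad \delta\Omega_j=\frac1{jt_*},\qquad \delta\varphi_j=\frac{2\pi}{N_j}, \tag{9}
$$
where $N_j$ is an integer in $[2\pi j,8j]$ with no prime factor above 5. Such an integer always exists: $N_1=8$, and from 8 onward consecutive integers of this kind differ by a factor of at most 1.25.

Appendix A shows that the whole bank is evaluated in
$$
C\le1.25\left[50N+400\,LBT\int\frac{4\pi f^2}{\Delta_s^2}\,df\right] \tag{10}
$$
real operations, where $N$ is the nominal number of templates. The first term is the cost of equation (7), and the second is the cost of the tables of $G$.

**Table 2.** Set-up of the initial stage. The quantities $\sigma$ and $\lambda$ are defined in equations (13) and (14).

| | low | high | wide |
|---|---|---|---|
| $\Delta_f$ [mHz] | 0.55 | 0.90 | 2.8 |
| $\Delta_A$ [mHz] | 0.75 | 1.25 | 4.0 |
| $\Delta_s$ [Hz] | 8 | 14 | 25 |
| $L$ [s] | 450 | 290 | 120 |
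| $N$ [$10^{18}$] | 2.73 | 3.20 | 9.63 |
| Cost of equation (7) [$10^{20}$] | 1.71 | 2.00 | 6.02 |
| Cost of the tables [$10^{20}$] | 0.65 | 1.56 | 2.43 |
| $\sigma^2$ [mHz$^2$] | 0.242 | 0.606 | 3.38 |
| Bound on mean mismatch $\bar m$ | 0.199 | 0.218 | 0.244 |
| $\lambda$ | 0.021 | 0.017 | 0.011 |
| Threshold $u$ | 8.3 | 8.2 | 8.1 |

The three set-ups together require
$$
C\le1.44\times10^{21}<C_0 \tag{11}
$$
operations for $1.56\times10^{19}$ templates. This is 92 operations per template, about 250 times fewer than in CPP.

Appendix B shows that a signal has expected significance
$$
\langle s\rangle=\Lambda\sqrt{\frac{5L}{3}}\,(1-m),\qquad \Lambda=\frac{\mathbf h^\dagger Q\,\mathbf h}{2\sqrt{\operatorname{tr}Q}}, \tag{12}
$$
at its nearest template, where $m$ is the mismatch. To second order in the offsets from that template, the mean mismatch obeys
$$
\bar m\le\frac{2\pi^2}{5}L^2\sigma^2+\left(\frac{\Delta_s}{110\,\mathrm{Hz}}\right)^2,\qquad
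\sigma^2=\frac{\Delta_f^2}{12}+\frac{\Delta_A^2}{8}+\frac{(v_\oplus\Delta_s)^2}{12}+\sigma_0^2. \tag{13}
$$
Here $v_\oplus=1.03\times10^{-4}$ bounds the detector speed. The term $\sigma_0^2$ accounts for spin-down and eccentricity. It is $0.09\,\mathrm{mHz}^2$ for the low set-up and $0.17\,\mathrm{mHz}^2$ for the others.

### 2.4 Follow-up

A template becomes a candidate if $s>u$. We do not assume that $s$ is Gaussian this far into its tail. Appendix B proves that, in Gaussian detector noise,
$$
\Pr(s>u)\le\left(\frac1u+2\lambda\right)\exp\!\left[-\frac{u\lambda-\ln(1+u\lambda)}{\lambda^2}\right] \tag{14}
$$
for any $\lambda\ge\sqrt{5L/3}\,\max\|M\|/\sqrt{\operatorname{tr}Q}$. Assumption 3 gives the values of $\lambda$ in table 2.

The bounds for the three set-ups are $6.2\times10^{-15}$, $6.6\times10^{-15}$ and $5.1\times10^{-15}$. The expected number of noise candidates is therefore below $10^5$ before any clustering. CPP followed up 127,500 candidates at negligible cost.

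Their follow-up uses 2700 s segments and searches explicitly over spin-down and eccentricity. With that segment length and no mismatch, a signal at our threshold would reach a significance of about 20, 25 or 39 in the three set-ups. We therefore take selection by the initial stage as the detection criterion, as CPP do.

## 3. Estimated upper limits

We now forecast the 95% upper limits that a null result would give. The step from expected significance to detection efficiency is an estimate, which we calibrate on the injections of CPP.

For a given network, $\Lambda$ equals $h_0^2/S_{\rm n}$ times a factor that depends only on the position and orientation of the source. A signal reaches the threshold when $\Lambda\mathcal K\simeq1$, where
$$
\mathcal K=\frac{\sqrt{5L/3}\,(1-\bar m)}{u}. \tag{15}
$$
Neglecting differences in the shapes of the efficiency curves, the sensitivity depth is
$$
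\mathcal D^{95\%}\equiv\frac{\sqrt{S_{\rm n}}}{h_0^{95\%}}\simeq\sqrt{\mathcal C\,\mathcal K}, \tag{16}
$$
with one constant $\mathcal C$ for a given data set and source population.

For disjoint segments of length $T_{\rm seg}$, equation (12) holds with $T_{\rm seg}$ in place of $5L/3$. For aligned detectors the resulting statistic is the weighted one used by CPP. They have $T_{\rm seg}=900$ s and $\bar m\simeq0.7$. They keep a fraction $2\times10^{-12}$ of their templates, which corresponds to a Gaussian threshold $u\simeq6.9$.

Their search thus has $\mathcal K\simeq1.30\,\mathrm s^{1/2}$. The lower of their two measured depths, $17.1\,\mathrm{Hz}^{-1/2}$, gives $\mathcal C\simeq224\,\mathrm s^{1/2}$.

We can check this value against the antenna patterns. Write the eigenvalues of $Q$ as $(1\pm\eta)\operatorname{tr}Q/2$. Then $\Lambda=h_0^2\,g\sqrt{\operatorname{tr}Q}/16$, with
$$
g=1+6\cos^2\iota+\cos^4\iota+\eta\sin^4\iota\,\cos(4\psi-\psi_0),
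$$
where $\psi$ is the polarization angle and $\psi_0$ is fixed by $Q$.

The sky average of $(a^2+b^2)^2$ is $8/35$. The average of $(a^Ha^L+b^Hb^L)^2$ lies between $(0.89\times2/5)^2$ and $8/35$, where 0.89 is the magnitude of the zero-frequency H–L overlap (Allen & Romano 1999). The amounts of data and the number of segments in CPP put the coincident time between $1.36\times10^7$ and $2.10\times10^7$ s. For equal stationary noise, the root-mean-square of $S_{\rm n}\sqrt{\operatorname{tr}Q}$ over the sky is then between 3610 and $4390\,\mathrm s^{1/2}$.

Our value of $\mathcal C$ therefore corresponds to $g$ between 0.82 and 0.99. This is the expected range, because the least detectable 5% of stars are nearly edge-on, with $g$ a little below 1.

**Table 3.** Forecast depths and the measured depths of CPP, in $\mathrm{Hz}^{-1/2}$.

| | low | high | wide |
|---|---|---|---|
| $\mathcal K$ [s$^{1/2}$] | 2.64 | 2.10 | 1.32 |
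| $\mathcal D^{95\%}$, this design | 24.3 | 21.7 | 17.2 |
| $\mathcal D^{95\%}$, CPP | $18.1\pm1.1$ | $17.1\pm0.9$ | 0.1% of the volume searched |

Table 3 uses upper bounds for our mismatches and false-alarm probabilities, which lowers the forecasts. It also inherits the scatter of the calibration and the approximation in equation (16). We regard the depths as uncertain by about 10%.

Rescaling the limits of CPP by these depths gives $h_0^{95\%}\simeq2.0\times10^{-25}$ at 211 Hz. Near 990 Hz, for a star at 100 pc with their fiducial parameters, it gives an ellipticity $\epsilon\simeq4.1\times10^{-8}$ and an r-mode amplitude $\alpha\simeq1.2\times10^{-6}$.

The wide set-up reaches lower values at higher frequencies, because $\epsilon\propto h_0/f^2$ and $\alpha\propto h_0/f^3$. Suppose that $\sqrt{S_{\rm n}}$ grows at most linearly above 990 Hz, as it does for shot noise. In undisturbed bands near 1430 Hz the forecasts are then
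$$
\epsilon\simeq3.6\times10^{-8},\qquad \alpha\simeq7\times10^{-7}\qquad(100\ \mathrm{pc}), \tag{17}
$$
for the whole wide range of orbits.

## 4. Conclusions

We have shown that the cost per template of an all-sky binary search need not grow with the number of segments. Within the operation count of CPP, the design presented here covers about 1000 times their parameter space at their depth, and is about 30% deeper on their regions. The two gains differ so much because the depth grows only as the 24th root of the number of templates.

According to CPP, the searches of Abbott et al. (2021) and of the LIGO–Virgo–KAGRA Collaboration (2025) are about 20% more sensitive than theirs on much smaller regions. Our forecast for the low set-up exceeds that margin. The narrow search of Covas, Papa & Prix (2025) is about twice as sensitive as CPP, and it remains deeper than our design within its own region.

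Several ingredients have been used before. Meadors et al. (2018) speed up cross-correlation with an FFT over frequency, but resample the data for each orbit. Bessel expansions of the orbital phase underlie the methods of Ransom, Cordes & Eikenberry (2003) and Suvorova et al. (2017). TwoSpect (Goetz & Riles 2011) is the closest all-sky method. It Fourier transforms the spectrogram along time and sums the power in the orbital harmonics, whereas equation (7) keeps their phases and so recovers the full templated statistic.

Among recent methods, FastTracks accelerates the evaluation of individual templates on graphics processors (see Ball et al. 2026). Kumar & Zackay (2026) prune the bank in coherent searches for binary radio pulsars. Our method evaluates every template.

This work falls short of a new observational limit. We have counted arithmetic operations and have not measured run time, which also depends on memory access. Real data will require the treatment of spectral lines, and injections will be needed to confirm table 3 and the follow-up. The same design can then be applied to the more sensitive O4 data.

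## Appendix A. Initial stage set-up details

**Truncation.** Shifting the contour in Bessel's integral by one unit gives $|J_n(x)|\le e^{|x|\sinh1-|n|}$, and $\sinh1<1.18$. We keep the harmonics with $|n|\le\lceil1.18|x_\tau|+8\rceil$. The omitted terms change $e^{ix_\tau\cos\theta}$ by at most
$$
\frac{2e^{-8}}{e-1}<4\times10^{-4},
$$
uniformly in $\theta$. The number of harmonics kept is at most $14.83A|\tau|+19$. This is below 530 in all three set-ups, and its mean over $0<\tau<L$ is at most $7.42AL+19$.

**The table of $G$.** We need $G(\omega,\tau)$ at arbitrary $\omega$, and obtain it by B-spline interpolation (Beylkin 1995). Let $\beta$ be the centered B-spline of order 10, let $\operatorname{sinc}y=\sin y/y$, and choose a step $h\le\pi/T$. Poisson summation gives
$$
\sum_l\beta\!\left(\frac\omega h-l\right)\frac{e^{ilht}}{\operatorname{sinc}^{10}(ht/2)}
=e^{i\omega t}\left[1+\sum_{k\ne0}\left(\frac{ht}{ht+2\pi k}\right)^{10}e^{2\pi ik\omega/h}\right]. \tag{A1}
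$$
For $|t|\le T/2$, the last sum has modulus at most $3^{-10}+5^{-10}+7^{-10}+\dots<1.71\times10^{-5}$.

We therefore divide the lag products by $\operatorname{sinc}^{10}(ht/2)$ and take one zero-padded FFT for each positive lag. Any value of $G$ is then a combination of ten stored numbers. The zero-lag term is the same for all templates and is summed directly. Only the frequencies reached by the retained harmonics are stored, fewer than $10^9$ complex numbers per table.

Since $\sum_nJ_n^2=1$, the retained harmonics satisfy $\sum_n|J_n|\le\sqrt{530}$. Interpolation and truncation together thus change each phase factor in equation (5) by less than $10^{-3}$. By equation (6), the noise in $s$ changes by a term of standard deviation below $10^{-3}$. The signal term changes by less than 0.1% of its perfectly matched value. We neglect both.

**Cost of one table.** A complex FFT of length $n$ with prime factors 2, 3 and 5 takes at most $6n\log_2n$ real operations. There are fewer than $LB$ positive lags, each with at most $TB\le1.8\times10^8$ products. Forming and scaling a product takes 16 operations. An admissible FFT length exists within 7% of $2TB$, so the transform takes fewer than $370\,TB$ operations.

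A table therefore costs less than $400\,(LB)(TB)$. As $LB>500$, this leaves more than 5000 operations per sample for resampling the data. Multiplying by the number of sky points, and by $1/B$ sub-bands per unit frequency, gives the second term of equation (10).

**Cost of one pair $(A_j,\Omega)$.** Negative lags contribute the complex conjugates of positive lags. We need only $LB=2048r$ rows, where $r=L\Delta_f$. There are three steps.

1. Form the brackets in equation (7) and add them into each row at position $n$ modulo $N_j$. This is exact on the grid of $\varphi$. Each entry takes 38 operations for the interpolation and fewer than 12 for the Bessel recurrence, the product and the addition.
2. Transform each row from $n$ to $\varphi$, in at most $6N_j\log_2N_j$ operations.
3. Transform each of the $N_j$ Hermitian columns from $\tau$ to $f$, and compare with the threshold. This takes at most $2\log_22048+1=23$ operations per output (Sorensen et al. 1987).

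With $N_j\le8j$ and $A_j\le j\Delta_A$, the total divided by $2048\times8j$ is at most
$$
r\left[46.4\,\Delta_AL+\frac{119}{j}+6\log_2(8j)\right]+23\ \le\ 50\left(1+\frac1j\right). \tag{A2}
$$
To check the inequality, note that $(r,\Delta_AL,j_{\max})$ is $(0.248,0.338,98)$, $(0.261,0.363,94)$ and $(0.336,0.480,57)$ for the three set-ups. The terms without $1/j$ are then below 42, 43 and 49, and $119r<40$.

**Number of templates.** By equation (9), amplitude $j$ has $jt_*$ values of $\Omega$ per unit interval. At a given $\Omega$ we need $j\le J=\lceil fv_{\max}/\Delta_A\rceil$. Because $\sum_{j\le J}j(j+1)\le(J+1)^3/3$, the cost per frequency and sky point is at most $50N_{\rm orb}$, where
$$
N_{\rm orb}=\frac{8t_*}{3}\int\left(\frac{fv_{\max}}{\Delta_A}+2\right)^3d\Omega \tag{A3}
$$
also bounds the number of orbital templates.

We multiply by $4\pi f^2/\Delta_s^2$ sky points, integrate over $df/\Delta_f$, and use $(x+2)^3\le1.2x^3+1060$ for $x\ge0$. For a band $[f_-,f_+]$ the result is at most
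$$
N=\frac{32\pi t_*}{3\Delta_f\Delta_s^2}\left[\frac{I_3\,(f_+^6-f_-^6)}{5\Delta_A^3}+\frac{1060\,I_0\,(f_+^3-f_-^3)}{3}\right]. \tag{A4}
$$

Finally, we discard a margin of $A_{\max}+0.01$ Hz at each edge of a sub-band, so that every retained track lies inside it. The resulting overlap raises the cost by at most 18%, 16% and 10% in the three set-ups. Rounding the grids to whole cells and capping the sky step add a few per cent. The factor 1.25 in equation (10) covers these overheads.

## Appendix B. Distribution of the detection statistic

**Signal.** For a perfectly matched template, the signal adds
$$
\frac B2\int W\,d\tau\int|M\mathbf h|^2dt=\frac{2LB}{3}\,\mathbf h^\dagger Q\,\mathbf h
$$
to the mean of $Y$. Dividing by $\varsigma$ gives equation (12) with $m=0$.

For an offset template, a pair of samples contributes an extra factor $\cos X\ge1-X^2/2$. Here $X$ is $2\pi$ times the integral of the frequency residual across the lag. If $\sigma^2$ bounds the mean-square residual, weighted by $|M\mathbf h|^2$, the Cauchy–Schwarz inequality gives $\langle X^2\rangle\le4\pi^2\sigma^2\tau^2$. Since $\int W\tau^2d\tau/\int Wd\tau=L^2/5$, this yields the first term of equation (13).

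The same bound explains the choice of window. Among nonnegative windows, $\int W(1-2\pi^2\sigma^2\tau^2)\,d\tau/\|W\|_2$ is largest when $W$ is proportional to the positive part of the bracket. This is the parabolic kernel of Epanechnikov (1969), with $L=1/(\sqrt2\pi\sigma)$. The lags in table 2 are within 2% of this value.

To find $\sigma^2$ we take, as usual, the offsets from the nearest template to be independent and uniform over a grid cell, and the orbital angles to be uniform. Cross terms then average to zero, and four contributions remain.

- **Frequency.** The offset contributes $\Delta_f^2/12$.
- **Sky.** The offset has variance at most $(\Delta_s/f)^2/12$ along any direction, so it contributes at most $(v_\oplus\Delta_s)^2/12$.
- **Orbit.** Let $\vartheta(t)$ be the error in orbital phase. Averaged over the phase grid, the squared residual is
$$
\tfrac12\left|Ae^{i\vartheta}-A_j\right|^2\le\tfrac12\left[(A-A_j)^2+j^2\Delta_A^2\vartheta^2\right].
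$$
Equation (9) and assumption 2 give $\langle\vartheta^2\rangle\le2/(12j^2)$. Also $\langle(A-A_j)^2\rangle=\Delta_A^2/12$. The contribution is at most $\Delta_A^2/8$.
- **Spin-down and eccentricity.** These contribute at most $(f_1t_*)^2$ and, to leading order in $e$, $(Ae)^2/2$. A variable that is log-uniform over two decades has a mean square of 0.109 times its squared maximum. Equation (4) then gives 0.083 and $0.167\,\mathrm{mHz}^2$, which we round up to obtain $\sigma_0^2$.

A sky offset also produces a slowly varying phase $\theta$ between the detectors. Write $M=M_H+M_L$. The factor $|M\mathbf h|^2$ becomes $|(M_He^{i\theta/2}+M_Le^{-i\theta/2})\mathbf h|^2$. Its linear term in $\theta$ averages to zero, and its quadratic term is $-\theta^2\operatorname{Re}(\mathbf h^\dagger M_HM_L\mathbf h)$. Since
$$
4\operatorname{Re}(\mathbf h^\dagger M_HM_L\mathbf h)=|M\mathbf h|^2-|(M_H-M_L)\mathbf h|^2\le|M\mathbf h|^2,
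$$
the fractional loss is at most $\langle\theta^2\rangle/4$. The 10 ms baseline gives $\langle\theta^2\rangle\le(2\pi\times0.010\,\mathrm s\times\Delta_s)^2/12$, which yields the second term of equation (13).

**Noise.** Diagonalizing the Hermitian form (5) gives $s=\sum_i\lambda_i(E_i-1)$, where the $E_i$ are independent unit exponential variables and $\sum_i\lambda_i^2=1$. The norm of the form is at most $\max\|M\|\sum_\tau W(\tau)\le\tfrac43LB\max\|M\|$. Dividing by $\varsigma$ shows that $|\lambda_i|\le\lambda$.

The function $[-\ln(1-y)-y]/y^2=\int_0^1w\,dw/(1-wy)$ is increasing for $y<1$. Hence, for $0<\xi<1/\lambda$,
$$
\kappa(\xi)\equiv\ln\langle e^{\xi s}\rangle\le\frac{-\ln(1-\xi\lambda)-\xi\lambda}{\lambda^2}. \tag{B1}
$$
Let $p_\xi$ be the density of $s$ multiplied by $e^{\xi s-\kappa(\xi)}$. Then
$$
\Pr(s>u)=e^{\kappa(\xi)}\int_u^\infty e^{-\xi s}p_\xi(s)\,ds\le e^{\kappa(\xi)-\xi u}\,\frac{\sup p_\xi}{\xi}. \tag{B2}
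$$

Under $p_\xi$, $s$ is again a shifted sum of independent scaled exponential variables. Its density is therefore log-concave, with variance $\sum_i\lambda_i^2/(1-\xi\lambda_i)^2\ge(1+\xi\lambda)^{-2}$. A log-concave density on the line is bounded by the reciprocal of its standard deviation (Lovász & Vempala 2007, lemma 5.5), so $\sup p_\xi\le1+\xi\lambda$. Setting $\xi=u/(1+u\lambda)$ in equations (B1) and (B2) gives equation (14).
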